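\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\psim}{\psi_{\heartsuit}}
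\newcommand{\nsp}{n_{\mathrm{sp}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rH}{H}

\title[Normality at weight one points with real multiplication]{Normality of the Hilbert eigenvariety at weight one points with real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under Leopoldt's conjecture, the Hilbert eigenvariety is known to be smooth at $p$-regular weight one theta series with real multiplication. We drop the regularity hypothesis, for forms with non-abelian projective image. If the irregular primes account for less than a third of the degree of the base field, we show that the eigenvariety is normal, so that a single Hida family passes through the form. Granting the algebraic independence of $p$-adic logarithms, we prove the same for every set of irregular primes, outside one explicit case. We also determine the tangent cone, the multiplicity and the tangent space of the weight fibre. The proof combines class field theory with a dimension count on jet schemes.
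\end{abstract}

\maketitle

\section{Introduction}

A cuspidal Hilbert eigenform of parallel weight one gives rise to a totally odd Artin representation, and its ordinary $p$-stabilizations lie in Hida families. In cohomological weight such a family is unique. In weight one it need not be, and the number of families is governed by the singularity of the eigenvariety at the corresponding point.

For theta series with real multiplication, Betina \cite[Th\'eor\`eme 1.1]{Be} proved under Leopoldt's conjecture that there is no singularity if the form is regular at $p$. Our purpose is to remove the regularity hypothesis.

Let $p$ be a prime and $F$ a totally real field of degree $n$. Let $\cE$ be the cuspidal Hilbert eigenvariety of \cite{AIP}, with weight map $\kappa$. Let $M/F$ be a totally real quadratic extension, with non-trivial automorphism $\sigma$, and let $\psi$ be a character of $G_M$ of finite order such that $\rho=\Ind_M^F\psi$ is totally odd. Put $\psim=\psi/\psi^\sigma$ and let $H$ be the field cut out by $\psim$. A $p$-stabilization $f$ of finite slope of the theta series $\theta(\psi)$ defines a point $x\in\cE$. We write $\cT$, $\cT'$ and $\cT^{ord}$ for the completed local rings at $x$ of $\cE$, of the fibre of $\kappa$, and of the closed subspace of parallel weight, as in \cite{Be}.

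For a prime $\gp\mid p$ of $F$ put $d_\gp=[F_\gp:\Q_p]$. Let $S_p$ be the set of those $\gp$ that split in $M$. Let $I\subset S_p$ be the set of \emph{irregular} primes, that is, those at which $\rho$ is scalar, or equivalently those that split completely in $H$. Put
\[
r=\#I,\qquad n_I=\sum_{\gp\in I}d_\gp,\qquad \nsp=\sum_{\gp\in S_p}d_\gp .
\]
The form $f$ is $p$-regular when $I=\varnothing$. \emph{We assume throughout that $\psim^2\neq1$}; for the remaining case see Remark \ref{klein}.

\begin{theorem}\label{A}
Assume Leopoldt's conjecture for $M$, and one of the following conditions:
\begin{enumerate}
\item[(a)] $n_I<n/3$;
\item[(b)] $\Ind_M^\Q\psim$ is irreducible and $d_\gq>12r$ for some $\gq\mid p$.
\end{enumerate}
Then $\cT$ is a normal Cohen--Macaulay domain, and the tangent cone of $\cE$ at $x$ is integral with rational singularities. In particular, up to Galois conjugacy, exactly one nearly ordinary Hida family passes through $f$.
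\end{theorem}

To treat an arbitrary set $I$ we use the weak $p$-adic Schanuel conjecture, which implies Leopoldt's conjecture (see \cite{Ma}).

\begin{itemize}
\item[$(\mathbf S)$] If $p$-adic logarithms of non-zero algebraic numbers are linearly independent over $\Q$, then they are algebraically independent.
\end{itemize}

A proof of $(\mathbf S)$ has recently been announced by OpenAI; see the account in \cite[\S3]{Sh}. We keep it as an explicit hypothesis.

Let $H_0$ be the largest subfield of $H$ in which $p$ splits completely, and put $F_0=F\cap H_0$. We call $f$ \emph{exceptional} if
\[
H=FH_0,\qquad r=[F_0:\Q],\qquad\text{and either } F_0\neq F \text{ or } F=\Q .
\]
This forces every prime above $p$ to be irregular. If $F\neq\Q$, it also forces the projective representation of $f$ to descend to a proper subfield.

\begin{theorem}\label{B}
Assume $(\mathbf S)$.
\begin{enumerate}
\item If $f$ is not exceptional, then $\cT$ and its associated graded ring are normal Cohen--Macaulay domains, and exactly one nearly ordinary Hida family passes through $f$. The tangent cone has rational singularities if and only if $p$ does not split completely in $H$.
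\item If $f$ is exceptional, then $\cT$ has at most two minimal primes if $F_0\neq\Q$, at most five if $F_0=\Q\neq F$, and at most four if $F=\Q$.
\end{enumerate}
\end{theorem}

The next theorem gives the invariants of the singularity. For $I=\varnothing$ it reduces to Betina's theorem.

\begin{theorem}\label{C}
Under the hypotheses of Theorem \ref{A} or of Theorem \ref{B}(1):
\begin{enumerate}
\item The tangent cone at $x$ has Hilbert series
\[
\frac{\prod_{\gp\in I}\bigl(1+(2d_\gp+1)T\bigr)}{(1-T)^{n+1}} .
\]
The ring $\cT$ has embedding dimension $n+1+2n_I+r$, multiplicity $\prod_{I}(2d_\gp+2)$ and Cohen--Macaulay type $\prod_{I}(2d_\gp+1)$. Thus smoothness at $x$, the Gorenstein property at $x$, and $p$-regularity of $f$ are equivalent.
\item The tangent space of $\cT'$ has dimension $\nsp+n_I+r$. The map $\kappa$ is flat at $x$, of degree at least $2^{\nsp-n_I}\prod_{I}(2d_\gp+2)$.
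\item The tangent space of $\cT^{ord}$ has dimension $\nsp+n_I+r$ if $S_p\neq I$, and $\nsp+n_I+r+1$ if $S_p=I$.
\end{enumerate}
\end{theorem}

For example, assume $(\mathbf S)$, and let $F$ be real quadratic and $f$ irregular and not exceptional. The tangent cone is then the product of a line with the cone over a smooth curve. This curve is a rational normal quartic if $n_I=1$, a rational normal sextic if $p$ does not split in $F$, and a curve of genus $9$ and degree $16$ if $r=2$.

\subsection*{Remark}
The regular case was treated over $\Q$ by Cho--Vatsal \cite{CV} and Bella\"iche--Dimitrov \cite{BD}, and over totally real fields by Betina \cite{Be}, Deo \cite{Deo} and Betina--Deo--Fit\'e \cite{BDF}. Irregular cusp forms over $\Q$ were studied by Darmon--Lauder--Rotger \cite{DLR}, Betina--Dimitrov \cite{BeD} and Betina--Maksoud--Pozzi \cite{BMP}. The last paper is the closest to ours. It shows, if certain regulators do not vanish, that exactly four families meet at such a point, so the case $F=\Q$ of Theorem \ref{B}(2) is not new. Theorems \ref{A} and \ref{B} show that this crossing is not typical of totally real fields. For exceptional $f$ with $F\neq\Q$ we do not determine the exact number of families; see Remark \ref{limit}.

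\medskip

Here is the plan of the proof. At an irregular prime the ordinary line is not determined by $\rho$, and near ordinarity becomes a determinantal condition. This confines the tangent cone to an explicit cone $\bA^1\times Z$ (\S\ref{def}). Adding the ordinary lines as parameters gives a scheme $\tZ$ over $(\bP^1)^r$. This device is familiar from local deformation rings (see \cite{Sn}), and the residual line is also the main tool in \cite{BMP}. Class field theory identifies $\tZ$ with the kernel of a map of vector bundles whose coefficients are logarithms of $p$-units (\S\ref{cft}).

The main work, in \S\ref{jets}, is to control the singularities of $\tZ$ through Musta\c t\u a's criterion. The difficulty is that $\Ind_M^\Q\psim$ may be reducible, with multiplicities, so that the logarithms satisfy many linear relations. We overcome it with a non-linear version, over $\Qb_p[\epsilon]/(\epsilon^s)$, of Flanders' bound \cite{Fl} for spaces of matrices of bounded rank. Once $Z$ is integral of dimension $n$, a comparison of dimensions identifies $\bA^1\times Z$ with the tangent cone (\S\ref{final}).

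\section{Hilbert eigenvarieties}

Put $k=\Qb_p$ and fix an embedding $\Qb\subset k$. We extend scalars to $k$, so that $(\cT,\gm)$ has residue field $k$. Let $\Lambda$ be the completed local ring of the weight space at $\kappa(x)$; it is regular of dimension $n+1$. All homomorphisms of topological groups are continuous.

\subsection*{Theta series of weight one}
Let $V=k^2$ be the space of $\rho$, with a basis in which $\rho$ has algebraic entries and $\rho|_{G_M}$ is diagonal. For $\gp\mid p$ fix a decomposition group $G_\gp\subset G_F$. Then $\rho|_{G_\gp}=\psi'_\gp\oplus\psi''_\gp$, where $\psi''_\gp$ is the unramified character given by the $U_\gp$-eigenvalue of $f$. We have $\psi'_\gp=\psi''_\gp$ exactly when $\gp\in I$. For $\gp\notin I$ we denote by $L_\gp\subset V$ the $\psi'_\gp$-eigenline.

We use the following known facts. They come from \cite{AIP} and \cite{Hi} and are recalled in \cite[\S2 and \S\S6.1--6.2]{Be}. None of them involves regularity.

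\begin{prop}\label{facts}
The ring $\cT$ is reduced, equidimensional of dimension $n+1$, and finite over $\Lambda$. There exist a lift $\rho_\cT:G_F\to\GL_2(\cT)$ of $\rho$ and lifts $\chi_\gp:G_\gp\to\cT^\times$ of the $\psi''_\gp$ with the following properties.
\begin{enumerate}
\item At each geometric generic point of $\Spec\cT$, the representation $\rho_\cT|_{G_\gp}$ has $\chi_\gp$ as a quotient.
\item The traces of $\rho_\cT$ and the values of the $\chi_\gp$ generate $\cT$ topologically.
\item $\cT^{ord}$ is the largest quotient of $\cT$ in which all $\chi_\gp$ are unramified, and $\cT'$ is the largest quotient of $\cT^{ord}$ in which $\det\rho_\cT=\det\rho$.
\end{enumerate}
\end{prop}

\section{Galois deformations}\label{def}

\subsection{Tangent space and tangent cone}
We have $\ad\rho=1\oplus\varepsilon_M\oplus P$, where $\varepsilon_M$ is the quadratic character of $M/F$ and $P\simeq\Ind_M^F\psim$ is the plane of antidiagonal matrices. Since $\psim^2\ne1$, the representation $P$ is irreducible.

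The matrix $\left(\begin{smallmatrix}0&b\\c&0\end{smallmatrix}\right)$ preserves the line $L=[u:v]\in\bP(V)$ if and only if $v^2b=u^2c$. These matrices form the line
\begin{equation}\label{ell}
\ell(L)=k\begin{pmatrix}0&u^2\\v^2&0\end{pmatrix}\subset P .
\end{equation}
The displayed generator acts on $V/L$ by $-uv$, and $P/\ell(L)\simeq\Hom(L,V/L)$.

By inflation-restriction, we view classes in $\rH^1(F,P)$ as equivariant homomorphisms $G_H\to P$. Let $\bV$ be the vector space of tuples $(\xi,(\nu_\gp)_{\gp\in I})$ with $\xi\in\rH^1(F,P)$ and $\nu_\gp\in\Hom(G_\gp,k)$, such that
\[
\xi(G_\gp\cap G_H)\subset\ell(L_\gp)\qquad\text{for all }\gp\mid p,\ \gp\notin I .
\]
For $\gp\in I$ we have $G_\gp\subset G_H$. Choose $d_\gp+1$ elements $g_{\gp,i}\in G_\gp$ giving a basis of the dual of $\Hom(G_\gp,k)$. Placing the matrices $\xi(g_{\gp,i})-\nu_\gp(g_{\gp,i})$ side by side gives a $2\times(2d_\gp+2)$ matrix $\phi_\gp$ of linear forms on $\bV$. Let
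\[
Z\subset\bV
\]
be the closed subscheme defined by the $2\times2$ minors of all the $\phi_\gp$.

\begin{prop}\label{cone}
If Leopoldt's conjecture holds for $M$, then there is a closed immersion of cones $\Spec(\gr\cT)\hookrightarrow\bA^1\times Z$.
\end{prop}

\begin{proof}
For $g\in G_\gp$ put $\Phi_\gp(g)=\psi''_\gp(g)^{-1}(\rho_\cT(g)-\chi_\gp(g))$. By Proposition \ref{facts}(1), at each generic point the columns of all the $\Phi_\gp(g)$, for fixed $\gp$, lie on one line. Since $\cT$ is reduced, any two of these columns have determinant $0$ in $\cT$.

A tangent vector $\cT\to k[\epsilon]/(\epsilon^2)$ takes $\rho_\cT$ and $\chi_\gp$ to
\[
(1+\epsilon(\lambda+\xi))\rho\qquad\text{and}\qquad(1+\epsilon(\lambda+\nu_\gp))\psi''_\gp ,
\]
where $\lambda\in\Hom(G_F,k)$, $\xi$ is a cocycle of trace zero, and $\nu_\gp\in\Hom(G_\gp,k)$. Leopoldt's conjecture for $M$ says that $\Hom(G_F,k)$ is the cyclotomic line and $\rH^1(F,\varepsilon_M)=0$. So the class of $\xi$ lies in $\rH^1(F,P)$. For $g\in G_\gp\cap G_H$, the image of $\Phi_\gp(g)$ is $\epsilon(\xi(g)-\nu_\gp(g))$.

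If $\gp\notin I$, some column of some $\Phi_\gp(g_0)$ reduces to a generator of $L_\gp$. Hence $\xi(g)-\nu_\gp(g)$ has image in $L_\gp$ for $g\in G_\gp\cap G_H$. This means that $\xi(g)\in\ell(L_\gp)$ and that $\nu_\gp(g)$ is its eigenvalue on $V/L_\gp$. In particular $\xi$ determines $\nu_\gp$. By Proposition \ref{facts}(2), the tuple $(\lambda,\xi,(\nu_\gp)_{\gp\in I})$ embeds the tangent space of $\cT$ in $k\oplus\bV$.

If $\gp\in I$, the matrix $\Phi_\gp=(\Phi_\gp(g_{\gp,i}))_i$ has entries in $\gm$ and linear part $\phi_\gp$. Its minors vanish, so those of $\phi_\gp$ vanish in $\gm^2/\gm^3$.
\end{proof}

\subsection{Adding the ordinary lines}
Put $\bP=\bP(V)^I$, with points $L=(L_\gp)_{\gp\in I}$. Let $\tZ\subset\bP\times\bV$ be the closed subscheme on which the columns of $\phi_\gp$ lie in $L_\gp$ for all $\gp\in I$. The projection $\pi:\tZ\to Z$ is proper and surjective. We shall see in Proposition \ref{local} that
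\begin{equation}\label{dimV}
\dim\bV=n+2n_I+r .
\end{equation}

We recall some properties of the variety of $2\times m$ matrices of rank at most one, for $m\geq2$ (see \cite{BV} and \cite[Ch.~6]{We}). It is Cohen--Macaulay, its codimension and its type at the origin are both $m-1$, and its Hilbert series is $(1+(m-1)T)/(1-T)^{m+1}$. It has rational singularities, and it is resolved by adding a line containing the columns.

Let $C$ be the product of these varieties for $m=2d_\gp+2$, $\gp\in I$. Let $\widetilde C\to C$ be the product of the resolutions, and let $\mathbb M\supset C$ be the ambient space of tuples of matrices.

\begin{lemma}\label{push}
Suppose that $\dim\tZ\le n$. Then $Z$ is Cohen--Macaulay of pure dimension $n$, with Hilbert series $\prod_I(1+(2d_\gp+1)T)/(1-T)^n$, and $R\pi_*\cO_{\tZ}=\cO_Z$. If moreover $\tZ$ is integral with rational singularities, then so is $Z$.
\end{lemma}

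\begin{proof}
The schemes $Z\subset\bV\times C$ and $\tZ\subset\bV\times\widetilde C$ are cut out by the same $\dim\mathbb M$ linear equations, those of the graph of $(\phi_\gp):\bV\to\mathbb M$. By \eqref{dimV}, both ambient varieties have dimension $n+\dim\mathbb M$, and both are Cohen--Macaulay. Since $\dim Z\le\dim\tZ\le n$, the Koszul complexes of these equations resolve $\cO_Z$ and $\cO_{\tZ}$. This gives the assertions on $Z$, and the projection formula gives $R\pi_*\cO_{\tZ}=\cO_Z$. If $\tZ$ is integral, then $\pi$ is birational, and the last assertion follows.
\end{proof}

\section{Application of class field theory}\label{cft}

\subsection{Local units and global $p$-units}
Since $\psim$ is totally odd, $H$ is a CM field. Let $\tH$ be a CM field containing $H$ and Galois over $\Q$. Put $\Gamma=\Gal(\tH/\Q)$ and $\Gamma_F=\Gal(\tH/F)$. Let $w_0$ be the place of $\tH$ given by $\Qb\subset k$, let $D\subset\Gamma$ be its decomposition group, and put $e_D=|D|^{-1}\sum_{\delta\in D}\delta$. Set
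\[
\Pi=\Ind_{\Gamma_F}^\Gamma P=\bigoplus_{\tau\in\Gamma/\Gamma_F}\Pi_\tau ,\qquad \Pi_\tau=\tau P .
\]
Thus $\Pi\simeq\Ind_M^\Q\psim$. We call the $n$ planes $\Pi_\tau$ the \emph{blocks}. Let $\cA$ be the image of $k[\Gamma]$ in $\End\Pi$; it acts on the dual $\Pi^*$ on the right. All these spaces are defined over $\Qb$. Complex conjugation $c$ is central in $\Gamma$ and acts on $\Pi$ by $-1$.

For $u\in\tH^\times$ put $\mathrm{Log}(u)=\sum_{g\in\Gamma}\log_p(g^{-1}u)\,g\in\cA$, where $\log_pp=0$. Then $\mathrm{Log}(gu)=g\,\mathrm{Log}(u)$. If $u$ is a unit, then $u/cu$ is a root of unity, so $\mathrm{Log}(u)=0$. Choose $h\geq1$ and a generator $u_0$ of $w_0^h$, and put
\[
\sL=h^{-1}\mathrm{Log}(u_0).
\]
As $\delta u_0/u_0$ is a unit for $\delta\in D$, we have $\sL\in e_D\cA$.

\begin{lemma}\label{H1}
There is an isomorphism $\Pi\simeq\Hom_\Gamma(G_{\tH},\Pi)=\rH^1(F,P)$, under which $z$ corresponds to the homomorphism whose restriction to $\tH_{w_0}^\times$ is
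\begin{equation}\label{xi}
a\longmapsto\sum_{\delta\in D}\log_p(\delta^{-1}a)\,\delta z-\ord_{w_0}(a)\,\sL z .
\end{equation}
\end{lemma}

\begin{proof}
The equality is inflation-restriction followed by Frobenius reciprocity. By class field theory, a homomorphism $G_{\tH}\to\Pi$ is the same as a homomorphism $\prod_{w\mid p}\tH_w^\times\to\Pi$ that kills the $p$-units. The $\Gamma$-equivariant homomorphisms on this product correspond to the $D$-equivariant ones on $\tH_{w_0}^\times$. Each of these can be written uniquely as
\[
a\longmapsto\sum_{\delta\in D}\log_p(\delta^{-1}a)\,\delta z-\ord_{w_0}(a)\,z',\qquad z\in\Pi,\ z'\in\Pi^D .
\]
The value on a $p$-unit $u$ is $\mathrm{Log}(u)z-\sum_{g\in\Gamma/D}\ord_{w_0}(g^{-1}u)\,gz'$. This is $0$ for a unit, and $h(\sL z-z')$ for $u=u_0$. The units and the conjugates of $u_0$ generate a subgroup of finite index of the $p$-units, so the only condition is $z'=\sL z$.
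\end{proof}

\subsection{The local conditions}
The orbits $T_\gp$ of $D$ on $\Gamma/\Gamma_F$ correspond to the primes $\gp\mid p$, and $\#T_\gp=d_\gp$. Choose $\gamma_\gp\in\Gamma$ such that $\gamma_\gp^{-1}w_0$ is the place determined by $G_\gp$. For $L\in\bP$ put
\[
U_L=\bigoplus_\tau\ell_\tau\subset\Pi,\qquad \ell_\tau=\delta\gamma_\gp\,\ell(L_\gp)\quad\text{for }\tau=\delta\gamma_\gp\Gamma_F\in T_\gp .
\]
Here $L_\gp$ varies for $\gp\in I$ and is the fixed eigenline for $\gp\notin I$. Since $G_\gp$ preserves $\ell(L_\gp)$, the space $U_L$ is well defined and $D$-stable, of dimension $n$.

For $\gp\in I$ let $Y_\gp=(\bigoplus_{\tau\in T_\gp}\Pi_\tau^*)^D\simeq P^*$, and put $Y=\bigoplus_{\gp\in I}Y_\gp$. Let $Y_L$ be the annihilator of $U_L$ in $(\Pi^*)^D$; it is dual to $(\Pi/U_L)^D$. For $\gp\notin I$, the group $G_\gp$ acts on $P/\ell(L_\gp)$ by $\psi''_\gp/\psi'_\gp\neq1$. Therefore
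\[
Y_L=\bigoplus_{\gp\in I}\ell(L_\gp)^\perp\subset Y,\qquad\dim Y_L=r .
\]

\begin{prop}\label{local}
The classes $\xi$ occurring in $\bV$ correspond to the $z\in\Pi$ with $z_\tau\in\ell_\tau$ for all $\tau\in T_\gp$, $\gp\notin I$. In particular \eqref{dimV} holds. Moreover
\[
\tZ\simeq\{(L,z):\ z\in U_L,\ \sL z\in U_L\}
\]
is the kernel of the map of vector bundles $U_L\to Y_L^*$ on $\bP$ induced by $\sL$.
\end{prop}

\begin{proof}
The functions $\log_p\circ\,\delta^{-1}$ and $\ord_{w_0}$ in \eqref{xi} are linearly independent. Project \eqref{xi} to the block $\gamma_\gp P$. We find that $\xi(G_\gp\cap G_H)\subset\ell(L_\gp)$ if and only if the components of $z$ and of $\sL z$ lie in $\ell_\tau$ for all $\tau\in T_\gp$. This remains true for points with values in any $k$-algebra. For $\gp\notin I$ the condition on $\sL z\in\Pi^D$ is automatic, since $P/\ell(L_\gp)$ has no $G_\gp$-invariants. Hence $\dim\bV=(n+n_I)+(n_I+r)$.

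For $\gp\in I$, the columns of $\phi_\gp$ lie in $L_\gp$ if and only if $\xi(G_\gp)\subset\ell(L_\gp)$ and $\nu_\gp$ is the eigenvalue of $\xi$ on $V/L_\gp$. This eliminates $\nu_\gp$ and gives the description of $\tZ$.
\end{proof}

\subsection{Transcendence}
\begin{lemma}\label{generic}
Suppose that $I\ne\varnothing$. A linear form on $e_D\cA$ that is defined over $\Qb$ and vanishes at $\sL$ is zero. Under $(\mathbf S)$, the same holds for every polynomial.
\end{lemma}

\begin{proof}
As $\Pi^D\neq0$, we have $c\notin D$. Let $g_i$ run over representatives of $\langle D,c\rangle\backslash\Gamma$. The elements $e_Dg_i$ span $e_D\cA$, and
\[
\sL=e_D\sL=h^{-1}\sum_i\log_p(g_i^{-1}u_1)\,e_Dg_i,\qquad u_1=\prod_{\delta\in D}\delta(u_0/cu_0).
\]
The divisor of $g_i^{-1}u_1$ is $h|D|(g_i^{-1}w_0-cg_i^{-1}w_0)$. These divisors and that of $p$ are linearly independent, so the logarithms are linearly independent over $\Q$. By the Baker--Brumer theorem \cite{Br} they are linearly independent over $\Qb$. Under $(\mathbf S)$ they are algebraically independent.
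\end{proof}

We also need the rank theorem of Waldschmidt and Roy (\cite{Roy}; see \cite[Thm.~2.3]{Ma}), which we state for bilinear forms.

\begin{theorem}\label{roy}
Let $B:E\times E'\to k$ be a bilinear form on finite-dimensional spaces defined over $\Qb$, whose values on $\Qb$-points are $\Qb$-linear combinations of $p$-adic logarithms of algebraic numbers. Let $\theta>0$. Suppose that $\codim E_1'\geq\theta\dim E_1$ for all subspaces $E_1\subset E$ and $E_1'\subset E'$ defined over $\Qb$ with $B(E_1,E'_1)=0$. Then the left kernel of $B$ has dimension at most $\dim E/(1+\theta)$.
\end{theorem}

The hypothesis is preserved when $E$ is replaced by a subspace defined over $\Qb$.

\section{Computing the dimension of the jet spaces}\label{jets}

In this section $I\neq\varnothing$. We write $R=k[\epsilon]/(\epsilon^s)$ with $s\geq1$. For a $k$-scheme $X$ of finite type, $X(R)$ is the set of $k$-points of the $(s-1)$-th jet scheme. All dimensions are taken over $k$. Musta\c t\u a's theorem \cite[Thm.~0.1]{Mu} states that an integral local complete intersection $X$ has rational singularities if and only if $X(R)$ is irreducible for all $s$. Rational singularities are in particular normal.

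\subsection{Three lemmas}

\begin{lemma}\label{crit}
Let $S$ be a smooth irreducible variety, and let $A$ be a map from a vector bundle of rank $n$ on $S$ to one of rank $r$. Let $X=\{(b,z):A_bz=0\}$ and $X^*=\{(b,y):yA_b=0\}$. Suppose that for all $s$
\begin{equation}\label{star}
\dim\{(b,y)\in X^*(R):y\neq0\}<s\dim S .
\end{equation}
Then $X$ is integral, of dimension $\dim S+n-r$, with rational singularities.
\end{lemma}

\begin{proof}
Stratify $S(R)$ by the dimension $j$ of the cokernel of the $R$-linear map $A_b$. Over $b$, the fibre of $X^*(R)$ has dimension $j$, and that of $X(R)$ has dimension $s(n-r)+j$. By \eqref{star}, the part of $X(R)$ with $j\geq1$ has dimension less than $s(\dim S+n-r)$.

On the other hand, $X(R)$ is locally defined by $sr$ equations in a smooth variety of dimension $s(\dim S+n)$. So the part with $j=0$ is dense. That part is a vector bundle over an open subset of $S(R)$, hence irreducible. For $s=1$ this shows that $X$ is an irreducible, generically smooth local complete intersection of the stated dimension. It is therefore integral, and Musta\c t\u a's theorem applies.
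\end{proof}

Put $\cY=\{(L,y):L\in\bP,\ y\in Y_L\}$.

\begin{lemma}\label{strata}
The set $\cY(R)$ is a finite union of locally closed subsets $\Sigma$ with the following property. There is an $R$-submodule $Y_\Sigma=\bigoplus_{i<s}\epsilon^iY_i$ of $Y\otimes R$, where each $Y_i$ is a direct sum of subspaces of the $Y_\gp$ defined over $\Qb$, such that $(L,y)\mapsto y$ maps $\Sigma$ into $Y_\Sigma$ with fibres of dimension at most $sr-\frac12\dim Y_\Sigma$.
\end{lemma}

\begin{proof}
Since $\cY$ is a product over $I$, we may treat one prime at a time. By \eqref{ell}, in each of the two standard charts of $\bP(V)$ the map is $(t,w)\mapsto(w,-t^2w)$, up to the order of the coordinates. Fix the $\epsilon$-adic orders $\alpha$ of $w$ and $\mu$ of $t$, both in $[0,s]$, and put $\alpha'=\min(s,\alpha+2\mu)$. The image lies in $\epsilon^\alpha R\oplus\epsilon^{\alpha'}R$. We must bound the dimension of the fibres by $(\alpha+\alpha')/2$.

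If $\alpha+2\mu\geq s$, then $t$ varies in dimension at most $s-\mu\le(\alpha+s)/2$. Otherwise $t=\epsilon^\mu t_1$, where $t_1$ is a unit modulo $\epsilon^{s-\mu}$. The image determines $t_1^2$, hence $t_1$ up to sign, modulo $\epsilon^{s-\alpha-2\mu}$. This leaves $\alpha+\mu=(\alpha+\alpha')/2$ parameters.
\end{proof}

The third lemma is a form of the uncertainty principle for finite groups. It holds equally for $\Pi^*$.

\begin{lemma}\label{trace}
Let $\Pi'\subset\Pi$ be a subrepresentation, and let $U'=\bigoplus U'_\tau$ with $U'_\tau\subset\Pi_\tau$. Then $\dim(\Pi'\cap U')\le\dim\Pi'\cdot\dim U'/(2n)$.
\end{lemma}

\begin{proof}
Choose a field isomorphism $k\simeq\mathbb C$ and an invariant positive Hermitian form for which the blocks are orthogonal. Let $q'$ and $q$ be the orthogonal projectors onto $\Pi'$ and $U'$. The projector $q'$ commutes with $\Gamma$. By Schur's lemma and transitivity on the blocks, its diagonal blocks all equal the scalar $\dim\Pi'/(2n)$. So $qq'q$ has trace $\dim\Pi'\cdot\dim U'/(2n)$. This operator is positive semi-definite and is the identity on $\Pi'\cap U'$.
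\end{proof}

\subsection{The case of few irregular primes}

\begin{prop}\label{few}
Under condition (a) or (b) of Theorem \ref{A}, the scheme $\tZ$ is integral of dimension $n$ with rational singularities.
\end{prop}

\begin{proof}
We apply Lemma \ref{crit} with $S=\bP$ and $X=\tZ$. Then $X^*=\{(L,y)\in\cY:y\sL U_L=0\}$. Let $\Sigma$ be as in Lemma \ref{strata}, with $Y_\Sigma\neq0$. It suffices to show that the vectors $y$ occurring in $X^*(R)\cap\Sigma$ lie in a set of dimension less than $\frac12\dim Y_\Sigma$.

(a) Let $U_0$ be the sum of the $\ell_\tau$ with $\tau\in T_\gp$, $\gp\notin I$. It has dimension $n-n_I$, is defined over $\Qb$, and lies in every $U_L$. Consider the form $B(y,z)=y\sL z$ on $Y\times U_0$.

Suppose that $B(E_1,E_1')=0$ for subspaces defined over $\Qb$, and put $\Pi'=E_1\cA\subset\Pi^*$. By Lemma \ref{generic}, $\Pi'$ annihilates $E'_1$. Apply Lemma \ref{trace} first to the sum of the $n_I$ blocks belonging to $I$, and then to $U_0^\perp$. This gives
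\[
\dim E_1\le\frac{n_I}{n}\dim\Pi',\qquad
\codim_{U_0} E'_1\geq\dim\Pi'/(\Pi'\cap U_0^\perp)\geq\frac{n-n_I}{2n}\dim\Pi' .
\]
So Theorem \ref{roy} applies with $\theta=(n-n_I)/(2n_I)>1$. The left kernel $\cK$ of $B$ therefore satisfies $\dim(\cK\cap Y_i)<\frac12\dim Y_i$ whenever $Y_i\neq0$. Our vectors $y$ lie in $\bigoplus\epsilon^i(\cK\cap Y_i)$, which proves the claim.

(b) Identify $\bigoplus_{\tau\in T_\gq}\Pi_\tau$ with $P\otimes k^{d_\gq}$, so that $U_L\supset\ell(L_\gq)\otimes k^{d_\gq}$. Consider the form $B(y\otimes v,b)=y\sL(v\otimes b)$ on $(Y\otimes P)\times k^{d_\gq}$. Since $\cA=\End\Pi$, Lemma \ref{generic} shows that $B$ does not vanish on any pair of non-zero $\Qb$-points. So we may take $\theta=d_\gq/(4r)>3$. The left kernel $\cK$ then satisfies $\dim(\cK\cap(Y_i\otimes P))<\frac12\dim Y_i$ whenever $Y_i\ne0$.

For $(L,y)\in X^*(R)\cap\Sigma$, choose a generator $v$ of $\ell(L_\gq)$ with one coordinate equal to $1$. Then $y\otimes v\in\bigoplus\epsilon^i(\cK\cap(Y_i\otimes P))$. Hence $y$ lies in one of the two coordinate projections of this space, which proves the claim.
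\end{proof}

\subsection{The general case}
Write $\cA=\prod_\omega\Mat_{e_\omega}(k)$, where $\omega$ runs over the irreducible constituents of $\Pi$, of dimension $e_\omega$ and multiplicity $m_\omega$. By Frobenius reciprocity $\omega$ contains $m_\omega$ copies of the irreducible plane $P$, so
\begin{equation}\label{half}
e_\omega\geq2m_\omega .
\end{equation}
As a right module over $\cA_R=\cA\otimes R$, we have $\Pi^*\otimes R=\bigoplus_\omega\Mat_{m_\omega\times e_\omega}(R)$. For $y$ in this module, let $N_\omega\subset R^{m_\omega}$ be the span of the columns of its $\omega$-component. Then $y\cA_R=\bigoplus N_\omega^{e_\omega}$. The \emph{type} of $y$ is the family of isomorphism classes of the $N_\omega$.

\begin{lemma}\label{key}
Let $E\subset\Pi^*\otimes R$ be a $k$-subspace. Let $\cV\subset E$ be an irreducible locally closed subset whose elements all have the same type, and put $a=\dim y\cA_R$ for $y\in\cV$. Then
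\[
2\dim\cV\le\dim E+a .
\]
If equality holds, then $E=y\cA_R$ for all $y\in\cV$.
\end{lemma}

\begin{proof}
For a finite $R$-module $N$ put $[N]=(\dim\epsilon^{i-1}N/\epsilon^iN)_{1\le i\le s}\in\mathbb Z^s$. Decomposing into cyclic modules shows that $\dim\Hom_R(N,N')$ is the dot product $[N]\cdot[N']$. Hence the submodules of $N'$ isomorphic to $N$, if there are any, form a variety of dimension
\begin{equation}\label{sub}
[N]\cdot([N']-[N]).
\end{equation}
The $i$-th coordinate of $[N]$ is also $\dim(\epsilon^{i-1}N\cap\ker\epsilon)$. So $N\subset N'$ implies $[N]\le[N']$ in each coordinate.

\emph{Step 1. Let $N\subset R^m$ and $j\geq1$. The submodules $N_1\subset R^m$ with $N_1\simeq N$ and $\dim N/(N\cap N_1)=j$ form a set of dimension less than $jm$.}

Put $\mathbf m=[R^m]=(m,\dots,m)$ and $\mathbf n=[N]$, and fix $\mathbf k=[K]$, where $K=N\cap N_1$. By \eqref{sub}, $K\subset N$ depends on $\mathbf k\cdot(\mathbf n-\mathbf k)$ parameters. The group $\GL_m(R)$ is transitive on the submodules in a given isomorphism class. Counting the pairs $K\subset N_1$ in two ways therefore shows that, for fixed $K$, the module $N_1$ depends on at most
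\[
\mathbf n\cdot(\mathbf m-\mathbf n)+\mathbf k\cdot(\mathbf n-\mathbf k)-\mathbf k\cdot(\mathbf m-\mathbf k)
\]
parameters. The total is $\mathbf m\cdot(\mathbf n-\mathbf k)-|\mathbf n-\mathbf k|^2=jm-|\mathbf n-\mathbf k|^2<jm$.

\emph{Step 2. For $y\in\cV$, let $W$ be the set of $y_1$ such that $y_1$ and $y_2=2y-y_1$ both have the type of $y$. Then $\dim(W\smallsetminus y\cA_R)<a$.}

Consider one component $\omega$, and let $N,N_1,N_2$ be the column spans of $y,y_1,y_2$. They have the same dimension, and $N+N_1=N+N_2=N_1+N_2$. So their three pairwise intersections have the same dimension, say $\dim N-j$. Given $N_1$ and $N_2$, the matrix $y_1$ lies in a single coset of $(N_1\cap N_2)^{e}$. If $j\geq1$, then by Step 1 and \eqref{half} it varies in dimension less than
\[
2jm+e(\dim N-j)\le e\dim N .
\]
If $j=0$, it lies in $N^e$. Summing over $\omega$ proves the assertion.

\emph{Step 3.} The intersection $\cV\cap(2y-\cV)$ contains $y$, so its dimension is at least $2\dim\cV-\dim E$. It lies in $W\cap E$, which has dimension at most $a$. This proves the inequality.

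Suppose that equality holds. Step 2 then forces $y\cA_R\subset E$ for every $y\in\cV$. The sum $E'\subset E$ of these submodules has the form $\bigoplus(N'_\omega)^{e_\omega}$. Put $\mathbf n_\omega=[N_\omega]$, $\mathbf n'_\omega=[N'_\omega]$ and $\mathbf e_\omega=(e_\omega,\dots,e_\omega)$. By \eqref{sub},
\[
\dim\cV\le a+\sum_\omega\mathbf n_\omega\cdot(\mathbf n'_\omega-\mathbf n_\omega),\qquad
\dim E'=a+\sum_\omega\mathbf e_\omega\cdot(\mathbf n'_\omega-\mathbf n_\omega).
\]
Since $\mathbf e_\omega\geq2\mathbf n'_\omega$ by \eqref{half}, we obtain
\[
0=\dim E+a-2\dim\cV\geq\dim E/E'+2\sum_\omega|\mathbf n'_\omega-\mathbf n_\omega|^2 .
\]
Hence $E=E'=y\cA_R$.
\end{proof}

\begin{prop}\label{general}
Assume $(\mathbf S)$, and suppose that $\Pi^D$ is not a subrepresentation of $\Pi$. Then $\tZ$ is integral of dimension $n$ with rational singularities.
\end{prop}

\begin{proof}
We let $\sL$ vary in $\cB=e_D\cA$. Take $S=\cB\times\bP$ in Lemma \ref{crit}, with
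\[
X=\{(\beta,L,z):z\in U_L,\ \beta z\in U_L\},\qquad X^*=\{(\beta,L,y):y\in Y_L,\ y\beta\in U_L^\perp\}.
\]
Fix $\Sigma$ as in Lemma \ref{strata}, and partition $Y_\Sigma$ into finitely many sets $\cV$ as in Lemma \ref{key}. Let $(L,y)\in\Sigma$ with $y\in\cV$.

As $\beta$ runs over $\cB\otimes R$, the vector $y\beta$ runs over $y\cA_R$, because $ye_D=y$. Filter $y\cA_R$ by its intersections with the $\epsilon^i(\Pi^*\otimes R)$. The graded pieces are subrepresentations of $\Pi^*$. Since $U_L^\perp$ is a direct summand, Lemma \ref{trace} applied to each piece gives $\dim(y\cA_R\cap U_L^\perp)\le a/2$. So $\beta$ is subject to at least $a/2$ independent linear conditions. The corresponding part of $X^*(R)$ thus has dimension at most
\begin{equation}\label{count}
s\dim\cB+sr+\dim\cV-\tfrac12\dim Y_\Sigma-\tfrac12a .
\end{equation}
By Lemma \ref{key}, this is less than $s\dim S$ unless $Y_\Sigma=y\cA_R$.

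Suppose that $Y_\Sigma=y\cA_R\neq0$. Its $\epsilon$-torsion is $\epsilon^{s-1}Y_{s-1}$, so $Y_{s-1}$ is a non-zero subrepresentation of $\Pi^*$. It therefore projects onto every block. As it is a direct sum of subspaces of the $Y_\gp$, every prime above $p$ lies in $I$ and $Y_{s-1}=Y=(\Pi^*)^D$. Then $D$ acts on each $\omega$ either trivially or without non-zero invariants. So $\Pi^D$ is a subrepresentation, contrary to our hypothesis.

Thus \eqref{star} holds, and $X$ is integral of dimension $\dim\cB+n$ with rational singularities. The surjection $X\to\cB$ is defined over $\Qb$. By Lemma \ref{generic}, its fibre $\tZ$ over $\sL$ is obtained from the generic fibre over $\Qb(\cB)$ by extension of scalars. In characteristic zero, having rational singularities is insensitive to field extensions and is preserved by localization. So $\tZ$ has dimension $n$ and rational singularities. It is connected, being a union of vector spaces meeting the zero section $\bP$. As it is normal, it is integral.
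\end{proof}

\subsection{The case where $\Pi^D$ is a subrepresentation}

\begin{lemma}\label{descent}
The non-zero space $\Pi^D$ is a subrepresentation if and only if $H=FH_0$ and $r=[F_0:\Q]$. In that case $\Gal(H_0/F_0)=\Gal(H/F)$ and $\Pi^D=\Ind_{F_0}^\Q P$.
\end{lemma}

\begin{proof}
Let $D'$ be the normal closure of $D$ in $\Gamma$, and put $\Gamma_H=\Gal(\tH/H)$. Then $F_0$ and $H_0$ are the fixed fields of $\Gamma_FD'$ and $\Gamma_HD'$. The largest subrepresentation contained in $\Pi^D$ is
\[
\Pi^{D'}=\Ind_{\Gamma_FD'}^\Gamma\bigl(P^{\Gamma_F\cap D'}\bigr).
\]
As $P$ is irreducible, this is non-zero if and only if $\Gamma_F\cap D'\subset\Gamma_H$, which means $H=FH_0$. In that case every prime above $p$ is irregular, $\dim\Pi^D=2r$, and $\dim\Pi^{D'}=2[F_0:\Q]$.
\end{proof}

\begin{prop}\label{split}
Assume $(\mathbf S)$, and suppose that $p$ splits completely in $H$. Then $\tZ$ is reduced of pure dimension $n$. If $n\geq2$, then $\tZ$ has two irreducible components and $Z$ is normal and integral. If $n=1$, then $\tZ$ has five components and $Z$ has four.
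\end{prop}

\begin{proof}
Here $r=n$ and $\cB=\cA$. Let $X$ be as in the proof of Proposition \ref{general}, and let $X^\circ\subset X$ be the open set where $z\neq0$.

By \eqref{ell}, the variety of pairs $(L,z)$ with $z\in U_L$ has the same shape as $\cY$. So Lemmas \ref{strata} and \ref{key} and the count \eqref{count} apply with $(\Pi,z,U_L)$ in place of $(\Pi^*,y,U_L^\perp)$. In the case of equality, $\cA_Rz$ is a direct sum of submodules of the blocks. If the reduction $\bar z$ of $z$ modulo $\epsilon$ is non-zero, this forces $\cA\bar z=\Pi$. Therefore the part of $X^\circ(R)$ where $\cA\bar z\neq\Pi$ has dimension less than $s(\dim\cA+n)$.

Counting equations shows that every component of $X^\circ(R)$ has at least this dimension. Moreover, the open subscheme of $X^\circ$ where $\cA z=\Pi$ is smooth and irreducible, being a vector bundle over an open set of pairs $(L,z)$. As in Lemma \ref{crit}, it follows that $X^\circ$ is integral of dimension $\dim\cA+n$ with rational singularities. Passing to the generic fibre, we find that $\tZ^\circ=\tZ\smallsetminus\{z=0\}$ is normal, of dimension at most $n$.

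The zero section has dimension $n$, so $\tZ$ is a local complete intersection of pure dimension $n$. In particular $U_L\to Y_L^*$ is injective for general $L$. Hence $\tZ$ is generically reduced along the zero section, and so it is reduced.

By Lemma \ref{push}, $Z$ is Cohen--Macaulay and $\pi_*\cO_{\tZ}=\cO_Z$. As $\tZ^\circ=\pi^{-1}(Z\smallsetminus\{0\})$, the scheme $Z\smallsetminus\{0\}$ is normal. If $n\geq2$, Serre's criterion shows that $Z$ is normal. Being a cone, it is connected, hence integral. The fibres of $\pi$ are connected, so $\tZ^\circ$ is connected, hence irreducible.

If $n=1$, then $\sL$ is a generic endomorphism of $P$. It has two eigenlines, neither of which is a coordinate axis. Each of them equals $\ell(L)$ for exactly two $L$. So $\tZ$ consists of the zero section and four fibres, whose images in $Z$ are four distinct lines.
\end{proof}

\begin{prop}\label{exc}
Assume $(\mathbf S)$, and let $f$ be exceptional with $F\neq\Q$. Then $Z$ is reduced of pure dimension $n$. It has two irreducible components if $F_0\neq\Q$, and five if $F_0=\Q$.
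\end{prop}

\begin{proof}
By Lemma \ref{descent}, $e_D$ is central in $\cA$, so $\sL=\sL e_D$. We have $U_L=U_L^D\oplus(1-e_D)U_L$. Hence $\tZ$ is a vector bundle of rank $n-r$ over
\[
\tZ_0=\{(L,z):z\in U_L^D,\ \sL z\in U^D_L\}.
\]
The construction of $Z$ and $\tZ$, and the proof of Proposition \ref{split}, use only the extension $H/F$ and its projective representation on $V$. By Lemma \ref{descent}, $\tZ_0$ is the scheme obtained from $H_0/F_0$, with the same field $\tH$. By Proposition \ref{split}, $\tZ$ is therefore reduced of pure dimension $n$, with two or five components. By Lemma \ref{push}, $Z$ is reduced of pure dimension $n$.

Finally, $d_\gp=[F:F_0]\geq2$ for all $\gp$. So a general vector of $(1-e_D)U_L$ has a non-zero component above each $\gp$. At a general point of each component of $\tZ$, all the $\phi_\gp$ are thus non-zero, and $\pi$ is an isomorphism over the locus where this holds.
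\end{proof}

\section{Proof of the isomorphism $\cR\simeq\cT$}\label{final}

\subsection{Proof of Theorems \ref{A} and \ref{B}}
Assume the hypotheses of Theorem \ref{A} or of Theorem \ref{B}(1). Then $Z$ is integral, normal and Cohen--Macaulay of dimension $n$. Indeed, if $I=\varnothing$ then $Z=\bV$. Otherwise this follows from Lemmas \ref{push} and \ref{descent} and Propositions \ref{few}, \ref{general} and \ref{split}.

By Proposition \ref{cone}, $\gr\cT$ is a quotient of the domain $\cO(\bA^1\times Z)$. Both rings have dimension $n+1$, so
\begin{equation}\label{gr}
\gr\cT\simeq\cO(\bA^1\times Z).
\end{equation}
A Noetherian local ring whose associated graded ring is a normal Cohen--Macaulay domain is itself one. In particular $x$ lies on a single irreducible component of $\cE$.

If $p$ does not split completely in $H$, the results just quoted show that $Z$ has rational singularities. If it does, then $r=n$ and the Hilbert series of $Z$ has degree $0$. For a graded ring with rational singularities this degree is negative \cite{Fle}. So neither $Z$ nor $\bA^1\times Z$ has rational singularities. This proves Theorems \ref{A} and \ref{B}(1).

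Now let $f$ be exceptional. By Propositions \ref{split} and \ref{exc}, $Z$ is reduced of pure dimension $n$, with two, five or four components. Consider the Rees algebra $\mathcal G=\cT[\gm T,T^{-1}]$. Its minimal primes correspond to those of $\cT$, and $\mathcal G/(T^{-1})=\gr\cT$. For each minimal prime $\mathfrak P$ of $\cT$, the scheme $\Spec\gr(\cT/\mathfrak P)$ has dimension $n+1$, so it contains a generic point $\eta$ of $\bA^1\times Z$. The ring $(\gr\cT)_\eta$ is a field, so $\mathcal G_\eta$ is a discrete valuation ring. Hence $\eta$ determines $\mathfrak P$. This proves Theorem \ref{B}(2). \qed

\subsection{Proof of Theorem \ref{C}}
The Hilbert series, and with it the embedding dimension and the multiplicity, are given by \eqref{gr} and Lemma \ref{push}. The tangent space of $\cT$ is all of $k\oplus\bV$.

Let $\mathcal S$ be the completed local ring of $\bA^1\times\bV$ at the origin. Choose a surjection $\mathcal S\to\cT$ inducing the identity on tangent spaces, and lift the matrices $\Phi_\gp$, $\gp\in I$, to $\mathcal S$. Let $\cR$ be the quotient of $\mathcal S$ by the $2\times2$ minors of these lifts. The composite of the surjections $\cO(\bA^1\times Z)\to\gr\cR\to\gr\cT$ is bijective, so
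\[
\cR\simeq\cT .
\]
As in Lemma \ref{push}, $\cR$ is a quotient of $\mathcal S\,\widehat\otimes\,\widehat\cO_{C,0}$ by $\dim\mathbb M$ elements, which form a regular sequence by dimension. So $\cT$ has the same type as $C$, namely $\prod_I(2d_\gp+1)$. This proves (1).

By Proposition \ref{facts}(3), a tangent vector lies in the tangent space of $\cT^{ord}$ when every $\lambda+\nu_\gp$ is unramified. It lies in that of $\cT'$ when moreover $\lambda=0$. By \eqref{xi}, the restriction of $\xi$ to inertia at $\gp$ determines, and is determined by, $(z_\tau)_{\tau\in T_\gp}$. There are three kinds of primes.
\begin{itemize}
\item If $\gp\notin S_p$, then $L_\gp$ is not a coordinate axis, so $uv\neq0$ in \eqref{ell}. The map from $\bigoplus_{T_\gp}\ell_\tau$ to $\Hom(\cO_{F_\gp}^\times,k)$ given by $\nu_\gp$ is therefore injective, hence bijective. The condition determines these $z_\tau$ in terms of $\lambda$.
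\item If $\gp\in S_p\smallsetminus I$, then $uv=0$, so $\nu_\gp=0$. The condition is $\lambda=0$, and the $d_\gp$ coordinates $z_\tau$ are free.
\item If $\gp\in I$, the condition determines $\nu_\gp$ up to an unramified homomorphism. Together with the $z_\tau$, this leaves $2d_\gp+1$ free coordinates.
\end{itemize}
This gives the tangent dimensions in (2) and (3).

The ring $\cT$ is Cohen--Macaulay and finite over the regular ring $\Lambda$ of the same dimension, so it is flat over $\Lambda$. By the dimensions just computed, the differential of $\kappa$ has rank $n+1-(\nsp-n_I)$. So $\Lambda$ has a regular system of parameters of which $\nsp-n_I$ members map into $\gm^2$. By \cite[Thm.~14.9]{Mat}, the length of $\cT'$ is at least $2^{\nsp-n_I}$ times the multiplicity of $\cT$. \qed

\begin{rem}\label{klein}
Suppose that $\psim^2=1$, so that $P$ is reducible. Lemma \ref{trace} remains true when each $U'_\tau$ is zero, a whole block or a coordinate axis. Indeed, the two axes are orthogonal and are exchanged by the stabilizer of the block, so each carries half of the trace. In Proposition \ref{few}(a) we may then form $U_0$ from the primes of $S_p\smallsetminus I$ alone. Under Leopoldt's conjecture for $M$, the conclusions of Theorems \ref{A} and \ref{C} therefore still hold if $I=\varnothing$ or $n_I<\nsp/3$. We do not treat the other forms with $\psim^2=1$. They also have complex multiplication, and several CM families can pass through them.
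\end{rem}

\begin{rem}\label{limit}
Under $(\mathbf S)$, the cone $Z$ is integral if and only if $f$ is not exceptional. So the exceptional case cannot be settled by the quadratic equations of Proposition \ref{cone} alone. The number of branches there depends on terms of higher order, which we do not compute.
\end{rem}

\end{document}
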